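\documentclass[english,onecolumn,draftcls]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,cite}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\bb}[1]{\mathbf{#1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Hb}{\bar{\mathbf{H}}}

\begin{document}

\title{A Short Proof of Asymptotic Equivalence for Joint Power and Antenna Selection in Large Cloud Radio Access Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a large cloud radio access network with regularized zero-forcing (RZF) precoding, neither the average weighted sum-rate nor the average power of an antenna has a closed form. Antenna selection, regularization and power allocation are therefore optimized using deterministic equivalents. A theorem of Liu and Lau states that the resulting design is asymptotically feasible and asymptotically optimal for the original problem. Their proof builds on limit theorems for large Gram matrices. We give a short proof that quotes no result of random matrix theory. All SINRs and antenna powers are read off the diagonals of two matrices formed from a single resolvent. One Gaussian integration by parts gives the equations for both diagonals, and one contraction estimate shows that both equations are stable. Under the original assumptions, the argument also shows that the optimality gap and the excess in the normalized antenna powers are $O(1/S)$, where $S$ is the number of active antennas. The excess can be removed by a power back-off that costs $O(1/S)$ in rate.
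\end{abstract}

\section{Introduction}

Large multiple-input multiple-output (MIMO) networks can reach high rates with linear precoders such as regularized zero-forcing (RZF) \cite{Peel}. Their performance is usually studied through deterministic equivalents (DEs), which depend only on the channel statistics and become exact as the network grows. DEs for Gram matrices with a variance profile were established in \cite{HLN}. In \cite{Wagner}, they were extended to per-user correlation and applied to the signal-to-interference-plus-noise ratio (SINR) of RZF. Cooperating base stations were treated in \cite{Zhang}. More recently, \cite{Niu} expressed the RZF rate of a clustered cell-free network through diagonal resolvent entries, and \cite{Louart} gave finite-dimensional resolvent bounds under weak distributional assumptions.

Liu and Lau \cite{LiuLau} considered a cloud radio access network (C-RAN) in which $S$ out of $M$ distributed antennas serve $K$ users. The active antennas, the regularization factor and the user powers are chosen to maximize the average weighted sum-rate under per-antenna power constraints. Their main theorem \cite[Theorem 1]{LiuLau} says that asymptotically nothing is lost if the objective and the constraints are replaced by their DEs. Any proof has to deal with two difficulties.
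\begin{itemize}
\item \textbf{Products of Two Resolvents}: The interference and the antenna powers are quadratic in the resolvent of the channel. In \cite{LiuLau}, they are handled by adapting \cite[Theorems 1 and 2]{Wagner}, together with a spectral norm bound, trace and rank-one perturbation lemmas, differentiation of a DE, and uniform integrability.
\item \textbf{Different Feasible Sets}: A solution of either problem may slightly violate the constraints of the other. Closeness of the two objectives is therefore not enough to compare the optimal values.
\end{itemize}

In this paper, we prove the theorem from the Gaussian integration by parts formula, the Gaussian Poincar\'e inequality and the contraction mapping theorem. We place the channel in a skew-Hermitian matrix $\bb X$, so that users and antennas play the same role, and set $\bb G=(\sqrt{\alpha}\,\bb I+\bb X)^{-1}$ and $\bb Z=\bb G\tilde{\bb P}\bb G^{\dagger}$. Here $\alpha$ is the regularization factor and $\tilde{\bb P}$ holds the user powers. Every SINR and every antenna power is a simple function of $G_{ii}$ and $Z_{ii}$, and these entries are bounded and globally Lipschitz in the channel. Their means approximately satisfy a fixed point equation and its linearization, so a single contraction estimate controls both. The second difficulty is resolved by scaling the powers down.

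The individual techniques are known. The pairing of integration by parts with the Poincar\'e inequality is Pastur's method. It was brought to MIMO analysis in \cite{HKLNP}, and combined with a Taylor expansion of the rate in \cite{Artigue}. The block linearization and equation (\ref{eq:g}) below appear in \cite{AEK}. Equation (\ref{eq:z}) is a form of the $T$-equation of \cite{EKYY}, which was derived by Gaussian integration by parts for the Anderson model in \cite{BDH}. Contraction in logarithmic coordinates goes back to \cite{Thompson}, and related metrics are used for random matrix equations in \cite{Erdos,Louart2}. The passage from a DE of the objective to near-optimality of its maximizer appears, for a fixed feasible set, in \cite{Dumont}. Our contribution is to arrange these techniques into a short and complete proof of the theorem, with an error rate.

Section \ref{sec:model} describes the network, and Section \ref{sec:form} states the two optimization problems. Their equivalence is established in Section \ref{sec:equiv}, and Section \ref{sec:concl} concludes. The longer proofs are collected in the Appendix.

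\section{System Model\label{sec:model}}

We use the model of \cite{LiuLau}. There are $M$ distributed antennas and $K$ single-antenna users, and a set $\cA$ of $S\ge K$ antennas is active.

\begin{assumption}[Channel model]\label{asm:ch}
The channel from antenna $m$ to user $k$ is $h_{km}=\sigma_{km}W_{km}$. The large scale fading matrix $\bb\Sigma=[\sigma_{km}]$ is given, and the $W_{km}$ are i.i.d. $\mathcal{CN}(0,1)$.
\end{assumption}

All expectations are over the $W_{km}$ with $\bb\Sigma$ fixed. Let $\bb H\in\mathbb{C}^{K\times S}$ be the channel of the active antennas, with columns indexed by $\cA$, and let $\Hb=\bb H/\sqrt S$. For a regularization factor $\alpha>0$ and a power vector $\bb p=[p_1,\dots,p_K]^T$, the RZF precoder is
\[
\bb F=(\bb H^{\dagger}\bb H+\alpha S\bb I_S)^{-1}\bb H^{\dagger}\bb P^{1/2},\qquad \bb P=\diag(\bb p).
\]
The data symbols and the noise have unit variance. The SINR of user $k$ and the transmit power of antenna $m\in\cA$ are\footnote{In \cite{LiuLau}, the same SINR is written in terms of $\Hb$ with its $k$-th row removed. The two forms agree by the matrix inversion lemma.}
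\begin{equation}
\gamma_k=\frac{|(\bb{HF})_{kk}|^2}{1+\sum_{l\ne k}|(\bb{HF})_{kl}|^2},\qquad P_m=(\bb F\bb F^{\dagger})_{mm}.\label{eq:sinr}
\end{equation}

Throughout, $k,l,n$ denote users, $m$ denotes an active antenna, and $i,j$ range over all $K+S$ users and active antennas. We write $x^*$ for the complex conjugate and $\bb e_i$ for the $i$-th unit vector. The spectral and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. The norm $\|\cdot\|_\infty$ is the maximum norm of a vector, or the maximum absolute row sum of a matrix.

\section{Optimization Formulation and Its Deterministic Equivalent\label{sec:form}}

The networks form a sequence indexed by $S$, with $K=\lceil\beta S\rceil$ and $M=\lceil\bar\beta S\rceil$ for constants $0<\beta\le1<\bar\beta$. The dependence on $S$ is suppressed in the notation.

\begin{defn}[Admissible control]
Fix $0<\alpha_{\min}\le\alpha_{\max}<\infty$ and $0<P_{\max}<\infty$. A control $\Psi=(\cA,\alpha,\bb p)$, which may depend on $\bb\Sigma$ but not on the $W_{km}$, is admissible if $|\cA|=S$, $\alpha\in[\alpha_{\min},\alpha_{\max}]$ and $\bb p\in[0,P_{\max}]^K$.
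\end{defn}

Given weights $w_k\ge0$ and power budgets $\rho_m>0$, the original problem is the following maximization over admissible controls:
\[
\cP:\quad\max_{\Psi}\ \cI(\Psi)\triangleq\sum_k w_k\,\E\log(1+\gamma_k)\quad\text{s.t.}\quad S\,\E[P_m]\le\rho_m,\ \forall m\in\cA .
\]

\begin{assumption}[Boundedness of $\bb\Sigma$ and of the weights]\label{asm:bd}
There are constants $\sigma_{\min},\sigma_{\max},w_{\max}\in(0,\infty)$ such that, for all large $S$, every entry of $\bb\Sigma$ lies in $[\sigma_{\min},\sigma_{\max}]$ and $Kw_k\le w_{\max}$ for every $k$.
\end{assumption}

This restates the boundedness assumption of \cite{LiuLau}, and it is in force from now on. All estimates are for sufficiently large $S$. The constants in $O(\cdot)$ depend only on $\beta$, $\alpha_{\min}$, $\alpha_{\max}$, $P_{\max}$, $\sigma_{\min}$, $\sigma_{\max}$ and $w_{\max}$. In particular, they are uniform over all admissible controls, all indices and all budgets $\rho_m$.

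We next recall the DEs of \cite{LiuLau}, using the abbreviation $t_{km}=\sigma_{km}^2/S$. Lemma \ref{lem:id} will show that they are well defined. The DE of the SINR is
\begin{equation}
\bar\gamma_k=\frac{p_k\xi_k^2}{(1+\xi_k)^2+\frac1S\sum_{l\ne k}p_l\theta_{kl}/(1+\xi_l)^2}.\label{eq:gbar}
\end{equation}
Here $\boldsymbol\xi\in\mathbb{R}_+^K$ solves
\begin{equation}
\xi_l=\sum_m\frac{t_{lm}}{f_m},\qquad f_m=\alpha+\sum_n\frac{t_{nm}}{1+\xi_n},\label{eq:xi}
\end{equation}
and $[\theta_{k1},\dots,\theta_{kK}]^T=(\bb I_K-\bb D)^{-1}\bb d_k$, where $\bb D=[D_{ln}]$ and $\bb d_k=[d_{kl}]_l$ have entries
\[
D_{ln}=\sum_m\frac{t_{lm}t_{nm}}{(1+\xi_n)^2f_m^2},\qquad d_{kl}=S\sum_m\frac{t_{km}t_{lm}}{f_m^2}.
\]
The DE of the antenna power is
\begin{equation}
\bar P_m=\frac{1}{S\alpha\psi_m^2}\sum_k t_{km}(p_kv_k-\varphi_k).\label{eq:Pbar}
\end{equation}
Here the positive vector $\bb v$ solves
\begin{equation}
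v_l=\frac1{\alpha+\Delta_l},\qquad\Delta_l=\sum_m\frac{t_{lm}}{\psi_m},\qquad\psi_m=1+\sum_nt_{nm}v_n,\label{eq:v}
\end{equation}
and $\boldsymbol\varphi=(\alpha\bb I_K+\bb\Delta-\bb C)^{-1}\bb c$, where $\bb\Delta=\diag(\Delta_1,\dots,\Delta_K)$ and
\[
C_{ln}=\sum_m\frac{t_{lm}t_{nm}v_l}{\psi_m^2},\qquad c_l=\sum_m\frac{t_{lm}v_l}{\psi_m^2}\Big(p_l+\sum_nt_{nm}v_n(p_l-p_n)\Big).
\]
The deterministic problem, again over admissible controls, is
\[
\cP_E:\quad\max_{\Psi}\ \bar\cI(\Psi)\triangleq\sum_kw_k\log(1+\bar\gamma_k)\quad\text{s.t.}\quad S\bar P_m\le\rho_m,\ \forall m\in\cA .
\]

\section{Asymptotic Equivalence of $\cP$ and $\cP_E$\label{sec:equiv}}

\subsection{Resolvent Form of the SINR and the Transmit Power}

Fix an admissible control and put $a=\sqrt\alpha$. Extend $\bb p$ by $p_m=0$ for every antenna $m$, and let $\tilde{\bb P}$ be the diagonal matrix with entries $p_i$. Define
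\[
\bb X=\begin{bmatrix}\bb 0&\Hb\\-\Hb^{\dagger}&\bb 0\end{bmatrix},\qquad\bb G=(a\bb I+\bb X)^{-1},\qquad\bb Z=\bb G\tilde{\bb P}\bb G^{\dagger}.
\]
Let $\bb T=[t_{ij}]$ be the matrix of variances of the entries of $\bb X$. Thus $t_{mk}=t_{km}$, and $t_{ij}=0$ if $i,j$ are both users or both antennas. Since $K\le S$,
\begin{equation}
\|\bb T\|_\infty\le\sigma_{\max}^2.\label{eq:T}
\end{equation}

\begin{prop}[Resolvent form]\label{prop:res}
We have $\|\bb G\|\le1/a$, $0<G_{ii}\le1/a$ and $p_iG_{ii}^2\le Z_{ii}\le P_{\max}/\alpha$. Moreover,
\[
SP_m=Z_{mm},\qquad\gamma_k=\Gamma_k(G_{kk},Z_{kk}),\qquad\text{where}\quad\Gamma_k(x,y)\triangleq\frac{p_k(1-ax)^2}{1+\alpha(y-p_kx^2)}.
\]
\end{prop}

\begin{IEEEproof}
The norm bound holds because $\bb X$ is skew-Hermitian. With $\bb Q=(\Hb\Hb^{\dagger}+\alpha\bb I_K)^{-1}$, block multiplication gives
\[
\bb G=\begin{bmatrix}a\bb Q&-\bb Q\Hb\\\Hb^{\dagger}\bb Q&a(\Hb^{\dagger}\Hb+\alpha\bb I_S)^{-1}\end{bmatrix}.
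\]
The diagonal blocks are positive definite and $Z_{ii}=\sum_lp_l|G_{il}|^2$, which gives the other bounds. Since $\sqrt S\,\bb F=\Hb^{\dagger}\bb Q\bb P^{1/2}$ and $\bb{HF}=(\bb I_K-\alpha\bb Q)\bb P^{1/2}$, we have $\sqrt S\,F_{ml}=G_{ml}\sqrt{p_l}$ and $(\bb{HF})_{kl}=(\delta_{kl}-aG_{kl})\sqrt{p_l}$. Substitute these into (\ref{eq:sinr}).
\end{IEEEproof}

\subsection{Deterministic Equivalents}

The DEs of $G_{ii}$ and $Z_{ii}$ will be the solutions $g_i$ and $z_i$ of
\begin{align}
g_i\big(a+(\bb{Tg})_i\big)&=1,\label{eq:g}\\
z_i&=g_i^2\big(p_i+(\bb{Tz})_i\big).\label{eq:z}
\end{align}

\begin{lem}[Solvability and stability]\label{lem:fix}
Let $\kappa=\sigma_{\max}^2/(\alpha_{\min}+\sigma_{\max}^2)<1$.
\begin{enumerate}
\item Equation (\ref{eq:g}) has exactly one positive solution, and $a/(\alpha+\sigma_{\max}^2)\le g_i\le1/a$.
\item If $\bb u\in(0,1/a]^{K+S}$ and $u_i(a+(\bb{Tu})_i)=1+O(1/S)$ for all $i$, then $u_i=g_i+O(1/S)$.
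\item The matrix $\bb J=[g_it_{ij}g_j]$ satisfies $\|\bb J\|_\infty\le\kappa$. Equation (\ref{eq:z}) has exactly one solution. It is linear in $\bb p$, and $0\le z_i=O(1)$.
\end{enumerate}
\end{lem}

Appendix \ref{app:fix} obtains all three parts from one derivative bound. The next lemma, proved in Appendix \ref{app:de}, contains all the probability needed for the main theorem.

\begin{lem}[DE of the resolvent]\label{lem:de}
For every $i$, the variances of $G_{ii}$ and $Z_{ii}$ are $O(1/S)$, and
\[
\E[G_{ii}]=g_i+O(1/S),\qquad\E[Z_{ii}]=z_i+O(1/S).
\]
\end{lem}

The formulas of Section \ref{sec:form} are what one gets by eliminating the antenna coordinates from (\ref{eq:g}) and (\ref{eq:z}). The algebra is carried out in Appendix \ref{app:id}.

\begin{lem}[Identification of the DEs]\label{lem:id}
Equations (\ref{eq:xi}) and (\ref{eq:v}) have unique solutions, the matrices $\bb I_K-\bb D$ and $\alpha\bb I_K+\bb\Delta-\bb C$ are invertible, and $\theta_{kl}\ge0$. Moreover,
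\[
S\bar P_m=z_m,\qquad\bar\gamma_k=\Gamma_k(g_k,z_k)+O(1/S).
\]
\end{lem}

\begin{lem}[DE of the objective and the constraints]\label{lem:unif}
There is an $\varepsilon=O(1/S)$ such that, for every admissible $\Psi$ and every $m\in\cA$,
\[
|\cI(\Psi)-\bar\cI(\Psi)|\le\varepsilon,\qquad|S\,\E[P_m]-S\bar P_m|\le\varepsilon.
\]
\end{lem}

\begin{IEEEproof}
The second bound follows from $SP_m=Z_{mm}$, $S\bar P_m=z_m$ and Lemma \ref{lem:de}. For the first, choose a constant $Y$ that bounds all $Z_{kk}$ and $z_k$. Both $(G_{kk},Z_{kk})$ and $(g_k,z_k)$ lie in the convex set
\[
\mathcal R_k=\{(x,y):\ 0\le x\le1/a,\ p_kx^2\le y\le Y\}.
\]
On $\mathcal R_k$, the function $\Gamma_k$ is nonnegative and its denominator is at least $1$. Hence the first and second derivatives of $\Gamma_k$ and of $\log(1+\Gamma_k)$ are $O(1)$ there. Expand $\log(1+\Gamma_k)$ around $(g_k,z_k)$. By Lemma \ref{lem:de}, the linear term and the quadratic remainder both have mean $O(1/S)$. With Lemma \ref{lem:id}, this gives $\E\log(1+\gamma_k)=\log(1+\bar\gamma_k)+O(1/S)$. Sum over $k$, using $\sum_kw_k\le w_{\max}$.
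\end{IEEEproof}

\subsection{Equivalence of the Two Problems}

\begin{thm}[Asymptotic equivalence of $\cP$ and $\cP_E$]\label{thm:main}
Under Assumptions \ref{asm:ch} and \ref{asm:bd}, let $\Psi^\star=(\cA^\star,\alpha^\star,\bb p^\star)$ be any optimal solution of $\cP_E$, and let $\cI^\circ$ be the optimal value of $\cP$. Then
\begin{align}
S\,\E[P_m(\Psi^\star)]-\rho_m&\le O(1/S),\quad\forall m\in\cA^\star,\label{eq:main1}\\
|\cI(\Psi^\star)-\cI^\circ|&=O(1/S).\label{eq:main2}
\end{align}
Furthermore, for some $\tau\in[0,1]$, the control $(\cA^\star,\alpha^\star,\tau\bb p^\star)$ satisfies the constraints of $\cP$ exactly and achieves a weighted sum-rate of at least $\cI^\circ-O(1/S)$.
\end{thm}

Appendix \ref{app:main} contains the proof.

\begin{rem}[Relation to the original statement]
Letting $S\to\infty$ in (\ref{eq:main1}) and (\ref{eq:main2}) gives \cite[Theorem 1]{LiuLau}. The power inequality there is a statement about the limit superior: it is obtained by adding a vanishing error to the constraint of $\cP_E$. The last part of Theorem \ref{thm:main} supplies a control that is feasible at finite $S$. No lower bound on the budgets $\rho_m$ is required.
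\end{rem}

The almost sure limits in \cite[Lemmas 1 and 2]{LiuLau} are not needed for the theorem. They follow from the same estimates, as shown in Appendix \ref{app:as}.

\begin{cor}[Almost sure DE of the SINR and the transmit power]\label{cor:as}
Along any sequence of admissible controls, almost surely for all large $S$,
\[
\max_k|\gamma_k-\bar\gamma_k|+\max_{m\in\cA}S|P_m-\bar P_m|=O\big(\sqrt{(\log S)/S}\big).
\]
\end{cor}

\begin{rem}[Comparison with earlier work]
We know of no proof of the theorem other than the one in \cite{LiuLau}. The present argument differs from it, and from the closest results on DEs, as follows.
\begin{itemize}
\item The proof in \cite{LiuLau} treats the SINR and the antenna power separately, and relies on \cite{Wagner} for both. Here they are the user and antenna coordinates of the same two vectors, and the DEs are proved directly. The spectral norm of the channel never enters, and uniform integrability is not needed because $\bb G$ and $\bb Z$ are bounded.
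\item The analysis in \cite{Niu} also works with diagonal resolvent entries, for equal user powers and a sum power constraint. It quotes the trace lemma and earlier DE results, and reaches the squared resolvent by differentiation. In \cite{Louart}, products of two resolvents are obtained from leave-one-out estimates for matrix-valued spectral parameters and Cauchy's formula. Here the equation for $\bb Z$ comes from the same derivative as the equation for $\bb G$. Neither of these works considers the optimization problem.
\item The final comparison in \cite{LiuLau} uses the optimizer of each problem as a competitor in the other, although it has been shown to be feasible there only in the limit. The back-off in Appendix \ref{app:main} justifies this step. It is the only place where we use $\sigma_{\min}>0$.
\item Our proof uses the independent Gaussian fading of Assumption \ref{asm:ch}. It does not replace the results of \cite{Wagner,Louart} for correlated or non-Gaussian channels.
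\end{itemize}
\end{rem}

\section{Conclusion\label{sec:concl}}

We have given a short proof of the theorem of Liu and Lau on joint antenna selection, regularization and power allocation under RZF precoding. Once users and antennas are placed in one resolvent, the DEs of the objective and of the constraints follow from one integration by parts, the Poincar\'e inequality and one contraction estimate. The errors are $O(1/S)$ uniformly over the admissible controls. A power back-off then transfers this accuracy to the optimal values.

\appendix

\subsection{Proof of Lemma \ref{lem:fix}\label{app:fix}}

On the closed convex set $\Omega=(-\infty,-\log a]^{K+S}$, define
\[
\Phi_i(\bb x)=-\log\big(a+s_i(\bb x)\big),\qquad s_i(\bb x)=\sum_jt_{ij}e^{x_j}.
\]
The map $\Phi$ sends $\Omega$ into itself. By (\ref{eq:T}), $0\le s_i\le\sigma_{\max}^2/a$ on $\Omega$, and therefore
\begin{equation}
\sum_j\left|\frac{\partial\Phi_i}{\partial x_j}\right|=\frac{s_i}{a+s_i}\le\frac{\sigma_{\max}^2}{\alpha+\sigma_{\max}^2}\le\kappa.\label{eq:contr}
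\end{equation}
So $\Phi$ is a $\kappa$-contraction in $\|\cdot\|_\infty$ and has a unique fixed point. A positive solution of (\ref{eq:g}) satisfies $g_i\le1/a$. Hence the positive solutions are exactly the vectors whose entrywise logarithm is a fixed point of $\Phi$. The lower bound on $g_i$ follows from the upper bound on $s_i$. This proves 1).

For 2), put $\bb x=\log\bb u\in\Omega$. The hypothesis gives $\|\bb x-\Phi(\bb x)\|_\infty=O(1/S)$, so
\[
\|\bb x-\log\bb g\|_\infty\le O(1/S)+\kappa\|\bb x-\log\bb g\|_\infty .
\]
Rearrange, and note that the exponential is $(1/a)$-Lipschitz on $(-\infty,-\log a]$.

For 3), the Jacobian of $\Phi$ at $\log\bb g$ is $-\bb J$, so $\|\bb J\|_\infty\le\kappa$ by (\ref{eq:contr}). Thus $(\bb I-\bb J)^{-1}=\sum_{r\ge0}\bb J^r$ has nonnegative entries and row sums at most $1/(1-\kappa)$. The claims follow because (\ref{eq:z}) is the linear system
\begin{equation}
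(\bb I-\bb J)\,[z_i/g_i]_i=[g_ip_i]_i .\label{eq:lin}
\end{equation}

\subsection{Proof of Lemma \ref{lem:de}\label{app:de}}

We use two standard facts about Gaussian variables.
\begin{itemize}
\item \textbf{Integration by parts} (see, e.g., \cite{HKLNP}): If $x\sim\mathcal{CN}(0,t)$ and $\phi:\mathbb C\to\mathbb C$ is smooth and bounded with bounded first derivatives, then $\E[x\phi(x)]=t\,\E[\partial\phi/\partial x^*]$. Here $\partial/\partial x^*$ is the Wirtinger derivative.
\item \textbf{Poincar\'e inequality} \cite[Theorem 3.20]{BLM}: If $\bb W$ has i.i.d. $\mathcal{CN}(0,1)$ entries and $\phi$ is real, smooth and $L$-Lipschitz for $\|\cdot\|_F$, then $\Var\,\phi(\bb W)\le L^2/2$.
\end{itemize}

\emph{Step 1 (Variances).} Take two realizations $\bb W,\bb W'$ of the small scale fading. Then
\[
\|\bb X-\bb X'\|=\|\Hb-\Hb'\|\le\sigma_{\max}S^{-1/2}\|\bb W-\bb W'\|_F .
\]
From $\bb G-\bb G'=\bb G(\bb X'-\bb X)\bb G'$ and $\|\bb G\|,\|\bb G'\|\le1/a$, we get
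\[
\|\bb G-\bb G'\|\le a^{-2}\|\bb X-\bb X'\|,\qquad\|\bb Z-\bb Z'\|\le2P_{\max}a^{-3}\|\bb X-\bb X'\| .
\]
So every entry of $\bb G$ and $\bb Z$ is a bounded, smooth, $O(S^{-1/2})$-Lipschitz function of $\bb W$. The diagonal entries are real, and the Poincar\'e inequality shows that their variances are $O(1/S)$.

\emph{Step 2 (Two exact identities).} The $(i,i)$ entries of $(a\bb I+\bb X)\bb G=\bb I$ and $(a\bb I+\bb X)\bb Z=\tilde{\bb P}\bb G^{\dagger}$ are
\begin{equation}
aG_{ii}+\sum_jX_{ij}G_{ji}=1,\qquad aZ_{ii}+\sum_jX_{ij}Z_{ji}=p_iG_{ii}.\label{eq:diag}
\end{equation}
Only pairs $i,j$ made of one user and one antenna contribute to the sums. For such a pair, $X_{ij}\sim\mathcal{CN}(0,t_{ij})$ and $X_{ji}=-X_{ij}^*$, and all other entries of $\bb X$ are independent of $X_{ij}$. Write $\partial=\partial/\partial X_{ij}^*$, so that $\partial\bb X=-\bb e_j\bb e_i^T$. Since $\bb G=(a\bb I+\bb X)^{-1}$ and $\bb G^{\dagger}=(a\bb I-\bb X)^{-1}$,
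\[
\partial\bb G=\bb G\bb e_j\bb e_i^T\bb G,\qquad\partial\bb G^{\dagger}=-\bb G^{\dagger}\bb e_j\bb e_i^T\bb G^{\dagger},\qquad\partial\bb Z=\bb G\bb e_j\bb e_i^T\bb Z-\bb Z\bb e_j\bb e_i^T\bb G^{\dagger}.
\]
In particular, $\partial G_{ji}=G_{jj}G_{ii}$ and $\partial Z_{ji}=G_{jj}Z_{ii}-Z_{jj}G_{ii}$. Taking expectations in (\ref{eq:diag}) and integrating by parts, we obtain
\begin{align}
\E\Big[G_{ii}\Big(a+\sum_jt_{ij}G_{jj}\Big)\Big]&=1,\label{eq:ex1}\\
\E\Big[Z_{ii}\Big(a+\sum_jt_{ij}G_{jj}\Big)\Big]&=\E\Big[G_{ii}\Big(p_i+\sum_jt_{ij}Z_{jj}\Big)\Big].\label{eq:ex2}
\end{align}

\emph{Step 3 (Means).} Put $\hat g_i=\E[G_{ii}]\in(0,1/a]$ and $\hat z_i=\E[Z_{ii}]=O(1)$. By Step 1 and the Cauchy--Schwarz inequality, the covariance of any two diagonal entries of $\bb G$ or $\bb Z$ is $O(1/S)$. In view of (\ref{eq:T}), identities (\ref{eq:ex1}) and (\ref{eq:ex2}) become
\begin{align*}
\hat g_i\big(a+(\bb T\hat{\bb g})_i\big)&=1+O(1/S),\\
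\hat z_i\big(a+(\bb T\hat{\bb g})_i\big)&=\hat g_i\big(p_i+(\bb T\hat{\bb z})_i\big)+O(1/S).
\end{align*}
The first line and Lemma \ref{lem:fix}-2) give $\hat g_i=g_i+O(1/S)$. We may therefore replace $\hat{\bb g}$ by $\bb g$ in the second line. By (\ref{eq:g}), it then reads $\hat z_i/g_i=g_i(p_i+(\bb T\hat{\bb z})_i)+O(1/S)$. Subtracting (\ref{eq:lin}) gives
\[
\big\|(\bb I-\bb J)\,[(\hat z_i-z_i)/g_i]_i\big\|_\infty=O(1/S).
\]
Since $\|\bb J\|_\infty\le\kappa$, we conclude that $\hat z_i=z_i+O(1/S)$.

\subsection{Proof of Lemma \ref{lem:id}\label{app:id}}

\emph{Fixed point equations.} Consider the substitutions
\begin{equation}
g_k=\frac1{a(1+\xi_k)}=av_k,\qquad g_m=\frac a{f_m}=\frac1{a\psi_m}.\label{eq:sub}
\end{equation}
They turn each of (\ref{eq:xi}) and (\ref{eq:v}) into (\ref{eq:g}), and conversely. Existence and uniqueness thus follow from Lemma \ref{lem:fix}. By (\ref{eq:sub}),
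\[
D_{ln}=\sum_mt_{lm}g_m^2t_{mn}g_n^2=(\bb J^2)_{ln}\frac{g_n}{g_l},\qquad\bb d_k=\frac{S}{\alpha g_k^2}\bb D\bb e_k,\qquad v_lC_{ln}=D_{nl}.
\]
The matrix $\bb J^2$ is block diagonal, so $(\bb D^r)_{ln}=(\bb J^{2r})_{ln}g_n/g_l$ for every $r\ge0$. By Lemma \ref{lem:fix}, $(\bb I_K-\bb D)^{-1}=\sum_{r\ge0}\bb D^r$ exists and has row sums $O(1)$. The entries of $\bb D$ are nonnegative and $O(1/S)$, and hence so are those of $\bb B\triangleq(\bb I_K-\bb D)^{-1}\bb D$. Finally, the symmetry of $\bb J$ gives $g_l^2B_{lk}=g_k^2B_{kl}$.

\emph{SINR.} From the expression for $\bb d_k$, we have $\theta_{kl}=SB_{lk}/(\alpha g_k^2)\ge0$, and so
\[
\frac{\theta_{kl}}{S(1+\xi_l)^2}=\frac{g_l^2}{g_k^2}B_{lk}=B_{kl}.
\]
Put $b_k=(\bb{Tz})_k$. Equation (\ref{eq:z}) says that $z_k=g_k^2(p_k+b_k)$ and $z_m=g_m^2\sum_nt_{mn}z_n$. In terms of vectors indexed by the users, this gives $\bb b=\bb D(\bb p+\bb b)$, that is, $\bb b=\bb{Bp}$. Using $ag_k=1/(1+\xi_k)$, we find
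\[
\Gamma_k(g_k,z_k)=\frac{p_k\xi_k^2}{(1+\xi_k)^2+\sum_lB_{kl}p_l},\qquad\bar\gamma_k=\frac{p_k\xi_k^2}{(1+\xi_k)^2+\sum_{l\ne k}B_{kl}p_l}.
\]
These differ by at most $p_k^2B_{kk}=O(1/S)$.

\emph{Transmit power.} Let $\bb V=\diag(\bb v)$ and $\bb z_U=[z_1,\dots,z_K]^T$. Since $\alpha\bb I_K+\bb\Delta=\bb V^{-1}$ and $\bb{VC}=\bb D^T$, the matrix
\[
\bb N\triangleq\alpha\bb I_K+\bb\Delta-\bb C=\bb V^{-1}(\bb I_K-\bb D^T)
\]
is invertible. Eliminating the $z_m$ from (\ref{eq:z}) gives $(\bb I_K-\bb D^T)\bb z_U=\alpha\bb V^2\bb p$, that is, $\bb N\bb z_U=\alpha\bb{Vp}$. The bracket in the definition of $c_l$ equals $\psi_mp_l-\sum_nt_{nm}v_np_n$. Hence
\[
\bb c=(\bb\Delta-\bb C)\bb{Vp}=\bb N(\bb{Vp}-\bb z_U),
\]
and so $p_kv_k-\varphi_k=z_k$. By (\ref{eq:Pbar}) and (\ref{eq:sub}), $S\bar P_m=g_m^2\sum_kt_{mk}z_k=z_m$.

\subsection{Proof of Theorem \ref{thm:main}\label{app:main}}

Inequality (\ref{eq:main1}) follows at once from Lemma \ref{lem:unif}. For the rest, we show that a feasible control for either problem can be made feasible for the other at a small cost.

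Let $\Psi=(\cA,\alpha,\bb p)$ be admissible and put $\bar p=\frac1S\sum_kp_k$. Equation (\ref{eq:z}) and $\bb z\ge\bb 0$ give $z_m\ge g_m^2\sum_kt_{mk}g_k^2p_k$. Equation (\ref{eq:gbar}) and $\theta_{kl}\ge0$ give $\bar\gamma_k\le p_k$. By Lemma \ref{lem:fix}-1) and Assumption \ref{asm:bd}, there is therefore a constant $\mu>0$ such that
\begin{equation}
S\bar P_m\ge\mu\bar p,\qquad\bar\cI(\Psi)\le\frac{w_{\max}}{\beta}\,\bar p.\label{eq:two}
\end{equation}

Suppose that $\bar p>0$. With $\varepsilon$ as in Lemma \ref{lem:unif}, set
\[
\delta=\frac{\varepsilon}{\mu\bar p},\qquad\tau=\max(0,1-\delta),\qquad\Psi'=(\cA,\alpha,\tau\bb p).
\]
Lemma \ref{lem:unif} and (\ref{eq:two}) give $(1-\delta)\bar P_m\le\E[P_m]\le(1+\delta)\bar P_m$ at $\Psi$. Since $\tau(1+\delta)\le1$, it follows that
\[
\tau\bar P_m\le\E[P_m],\qquad\tau\,\E[P_m]\le\bar P_m .
\]
Both powers are linear in $\bb p$. So if $\Psi$ is feasible for one of $\cP$ and $\cP_E$, then $\Psi'$ is feasible for the other.

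Next, $\boldsymbol\xi$ and $\theta_{kl}$ do not depend on $\bb p$, so (\ref{eq:gbar}) gives $\bar\gamma_k(\Psi')\ge\tau\bar\gamma_k(\Psi)$. Using $\log(1+\tau x)\ge\tau\log(1+x)$ for $x\ge0$, and then (\ref{eq:two}),
\begin{equation}
\bar\cI(\Psi')\ge(1-\delta)\bar\cI(\Psi)\ge\bar\cI(\Psi)-\varepsilon',\qquad\varepsilon'\triangleq\frac{w_{\max}\,\varepsilon}{\beta\mu}=O(1/S).\label{eq:cost}
\end{equation}
If $\bar p=0$, the choice $\Psi'=\Psi$ has the same feasibility property and also satisfies $\bar\cI(\Psi')\ge\bar\cI(\Psi)-\varepsilon'$.

Now let $\Psi$ be feasible for $\cP$. Then $\Psi'$ is feasible for $\cP_E$, and
\[
\cI(\Psi)\le\bar\cI(\Psi)+\varepsilon\le\bar\cI(\Psi')+\varepsilon+\varepsilon'\le\bar\cI(\Psi^\star)+\varepsilon+\varepsilon'.
\]
Hence $\cI^\circ\le\bar\cI(\Psi^\star)+\varepsilon+\varepsilon'$. In the other direction, $(\Psi^\star)'$ is feasible for $\cP$, so
\[
\cI^\circ\ge\cI\big((\Psi^\star)'\big)\ge\bar\cI\big((\Psi^\star)'\big)-\varepsilon\ge\bar\cI(\Psi^\star)-\varepsilon-\varepsilon'.
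\]
Together with $|\cI(\Psi^\star)-\bar\cI(\Psi^\star)|\le\varepsilon$, these bounds give $|\cI(\Psi^\star)-\cI^\circ|\le2\varepsilon+\varepsilon'$, which is (\ref{eq:main2}). They also give $\cI((\Psi^\star)')\ge\cI^\circ-2(\varepsilon+\varepsilon')$, which is the last claim of the theorem.

\subsection{Proof of Corollary \ref{cor:as}\label{app:as}}

A real $L$-Lipschitz function $\phi$ of i.i.d. $\mathcal{CN}(0,1)$ variables satisfies $\Pr(|\phi-\E\phi|>s)\le2e^{-s^2/L^2}$ \cite[Theorem 5.6]{BLM}. By Step 1 of Appendix \ref{app:de}, this applies with a common $L=O(S^{-1/2})$ to the at most $4S$ variables $G_{ii}$ and $Z_{ii}$. Take $s=L\sqrt{3\log S}$. The probability that any of them deviates from its mean by more than $s$ is at most $8S^{-2}$, which is summable. By the Borel--Cantelli lemma and Lemma \ref{lem:de}, almost surely for all large $S$,
\[
\max_i\big(|G_{ii}-g_i|+|Z_{ii}-z_i|\big)=O\big(\sqrt{(\log S)/S}\big).
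\]
The corollary now follows from Proposition \ref{prop:res} and Lemma \ref{lem:id}, because $\Gamma_k$ is $O(1)$-Lipschitz on $\mathcal R_k$.

\end{document}
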